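\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}'}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\G}{\mathcal G}
\title{Vortices in superconducting films -- exact statistical interaction at any distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate the Berry phase for the exchange of two thin vortices in the
Bogolubov--de Gennes formalism, exactly and at any separation $R$. The result
covers $s$-wave films, $p+ip$ films, and $s$-wave films with spin-orbit
coupling and a Zeeman field. It is a frequency integral built from a single
Painlev\'e III function. In a plain $s$-wave film the phase vanishes at all
$R$, and the term proportional to the vortex charge is cancelled by the scalar
potential of the moving vortices. In a $p+ip$ film the correction to the
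Majorana braiding phase exceeds the ratio of the level splitting to the gap by
a factor of order $k_FR$. Near the topological transition we obtain the scaling
functions of both fusion channels, the exact splitting, and a
distance-independent statistical parameter at the transition itself.
\end{abstract}

\section{Introduction}

Haldane and Wu \cite{hw} showed that the exchange phase of two vortices in a
compressible neutral superfluid has no limit at large separation. Dziarmaga
\cite{dz} argued that such a limit exists in a superconductor. From the
Bogolubov--de Gennes equations he obtained a term $\alpha\dot\Theta$ in the
vortex Lagrangian, where $\Theta$ is the relative angle, so that an exchange
gives $e^{i\pi\alpha}$. He estimated $\alpha$ as the number of electrons in a
core. The derivation uses a product ansatz and WKB states, and it is restricted
to well separated vortices.

The dilute limit has since been understood. It is fixed by the Chern number
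$\nu$ of the quasiparticles \cite{kitaev}. Vortices in an ordinary
superconductor are bosons \cite{hos}. For $|\nu|=1$ they carry Majorana modes
\cite{rg,ivanov}, and for one of the two chiralities the fusion channels $1$ and
$\psi$ have \cite{kitaev}
\begin{equation}\label{ising}
\alpha_1(\infty)=\tfrac18,\qquad \alpha_\psi(\infty)=-\tfrac38 .
\end{equation}

Much less is known at a finite distance. Ariad, Grosfeld and Seradjeh \cite{ags}
found, in a gradient expansion, the correction due to screening currents. It
disappears beyond the penetration depth. The correction carried by the
quasiparticles themselves is known to be exponentially small \cite{cgd} and has
been studied numerically on a lattice \cite{bv}. The splitting of the Majorana
modes is known to first order in their overlap \cite{clgd}. The Dirac equation
with two half-fluxes has been separated in elliptic coordinates \cite{mt}. To
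our knowledge the function $\alpha(R)$ has not been obtained in any of these
models beyond such approximations.

In this paper we find $\alpha(R)$ exactly for a class of isotropic films with
any number of bands. The main result is Eq.~(\ref{main}). It includes the bound
states and the whole continuum, and involves no expansion in the overlap or in
gradients. We assume that the vortices are thin, in the sense explained below.

Two ideas are borrowed. The Berry phase of a rigid rotation is an angular
momentum, as in Refs.~\cite{umcc,ll}. The Helmholtz equation with two branch
points is governed by the third Painlev\'e equation, as found by Myers
\cite{myers} and by Sato, Miwa and Jimbo \cite{smj}. The new step is to express
the angular momentum of the many-body state through the same function.

\section{Preliminaries on thin vortices in BCS theory}

We work at zero temperature with $\hbar=1$. The gap function and the vector
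potential are treated as given. A vortex is \emph{thin} if its core and its flux
tube are small compared with all other lengths. Outside the cores
$e\mathbf A=\nabla\chi/2$, where $\chi$ is the phase of the gap. The
substitution $\psi=e^{i\chi/2}\tilde\psi$ removes both $\mathbf A$ and $\chi$
from the Bogolubov equation. All that remains of a vortex is a change of sign of
the wave function around it.

Let $z=x+iy$ and place the vortices at $w_1=-w_2=\frac12Re^{i\Theta}$. Let
$D=-2\bar\partial$ act on sign-changing functions with a square integrable
gradient. Then
\begin{equation}
h=D^\dagger D,\qquad \tilde h=DD^\dagger
\end{equation}
both act as $-\nabla^2$, but with different boundary conditions. Near $w_p$ put
$\zeta=z-w_p$ and consider
\begin{equation}\label{bcd}
g=b\,\bar\zeta^{-1/2}+c\,\zeta^{1/2}+d\,\bar\zeta^{1/2}+\dots
\end{equation}
The operator $h$ requires $b=0$. It is the usual Aharonov--Bohm Hamiltonian, whose
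wave functions vanish at the vortices. The operator $\tilde h$ requires $c=0$.

We consider Bogolubov Hamiltonians of the form
\begin{equation}\label{H}
H=\begin{pmatrix}T_+h+V_+&2C\partial\\-2C^\dagger\bar\partial&T_-h+V_-\end{pmatrix}
\quad\text{acting on}\quad\begin{pmatrix}f\\g\end{pmatrix}.
\end{equation}
Here $f$ and $g$ may have any number of components. The constant matrices
$T_\pm,V_\pm$ are Hermitian, $T_\pm$ are invertible, and $C$ is arbitrary. We
assume that the bulk spectrum has a gap at zero energy. The many-body
Hamiltonian is $\eta$ times the second quantisation of $H$, with $\eta=\frac12$
if the Nambu basis counts each electron twice and $\eta=1$ otherwise. With
Nambu matrices $\tau_i$ and electron mass $\frac12$, three examples are:
\begin{itemize}
\item the $s$-wave film of Ref.~\cite{dz}: $T_+=\tau_z$,
$V_+=-\mu\tau_z+\Delta\tau_x$, no $g$, $\eta=1$;
\item the spinless $p+ip$ film \cite{rg}: $T_\pm=\mp1$, $V_\pm=\pm\mu$,
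$C=\Delta$, $\eta=\frac12$;
\item the $s$-wave film with Rashba coupling $v$ and Zeeman energy $V$
\cite{sau}: $T_\pm=\tau_z$, $V_\pm=-\mu\tau_z+\Delta\tau_x\pm V$, $C=v\tau_z$,
$\eta=\frac12$.
\end{itemize}

The bulk enters through the matrix
\begin{equation}\label{G}
\G(t)=\begin{pmatrix}\G_{ff}&\G_{fg}\\\G_{gf}&\G_{gg}\end{pmatrix}
=\begin{pmatrix}V_+-tT_+-E&-tC\\C^\dagger&V_--tT_--E\end{pmatrix}^{-1}.
\end{equation}
At $t=-k^2<0$ it is similar to the bulk resolvent at momentum $k$. For
imaginary $E$ its poles $t_j(E)$ therefore avoid the half-line $t\le0$. We write
$\langle F\rangle$ for the sum of the residues of $F(t)$ at these poles.

\section{Origin of the nonuniversal phase}

Let $|\Phi\rangle$ be the ground state in the original gauge and
$|\tilde\Phi\rangle$ the one in the gauge of Section 2. They differ by the
operator $\exp(\frac i2\int\chi\hat n)$, where $\hat n$ is the electron
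density. Hence
\begin{equation}\label{split}
i\langle\Phi|d\Phi\rangle=i\langle\tilde\Phi|d\tilde\Phi\rangle
-\frac12\int d^2x\;n\,d\chi .
\end{equation}
The left side is the quantity studied in Ref.~\cite{dz}, where $A_0=0$ and
$\chi=-\sum_p\arg(z-w_p)$. In the last term the uniform density $n_0$ gives
$\frac\pi2n_0\sum_p\operatorname{Im}(\bar w_pdw_p)$, which is the Magnus term.
If each vortex binds an isotropic cloud of $N_v$ extra electrons, the rest of
this term tends to $\frac12N_v\,d\Theta$ at large $R$. This is a nonuniversal
statistical term of the kind found in Ref.~\cite{dz}.

With $A_0=0$, however, a moving flux tube is surrounded by an electric field
which falls off only as the inverse square of the distance. In a superconductor
the Josephson relation $eA_0=-\partial_t\chi/2$ removes this field outside the
cores. The coupling $-eA_0(n-n_0)$, which includes the ions, then cancels the
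last term of Eq.~(\ref{split}) except for its Magnus part. (The sensitivity of
induced statistics to such field terms is an old observation \cite{gmw}.) The
statistical interaction is thus the holonomy of $|\tilde\Phi\rangle$.

In the plain $s$-wave film $|\tilde\Phi\rangle$ is a BCS state built from the
real eigenfunctions of $h$. It is real, and in a finite sample it has a positive
overlap with the empty state. Its holonomy is therefore trivial for any number
of thin vortices and any path, so $\alpha(R)=0$.

In general we exchange the vortices by a rotation through $\pi$ in a large disc.
The generator is
\begin{equation}
J=L+\tfrac12\ \text{ on }f,\qquad J=L-\tfrac12\ \text{ on }g,\qquad
L=z\partial-\bar z\bar\partial ,
\end{equation}
and it satisfies $DJ=JD$. The state at angle $\Theta$ is
$e^{-i\Theta\hat J}|\tilde\Phi\rangle$, so the Berry connection is
$\langle\hat J\rangle d\Theta$. The eigenvalue of $e^{-i\pi\hat J}$ is discrete
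and cannot change with $R$. For a state followed continuously from large $R$ we
obtain
\begin{equation}\label{alpha}
\alpha(R)=\alpha(\infty)+\delta(R)+\sum j(R),\qquad
\delta(R)=-\eta\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\Tr\,JG(i\omega).
\end{equation}
Here $G(E)=(H-E)^{-1}$, and we used the projector
$\frac12-\int\frac{d\omega}{2\pi}G(i\omega)$ on negative energies. The term
$\delta$ is the change in the angular momentum of the ground state. The sum runs
over the angular momenta $j$ of the occupied quasiparticle levels, if there are
any.

The symbol $\Tr$ denotes the integral over the plane of the diagonal of a
kernel, after subtracting the two single-vortex kernels and adding the
vortex-free one. Small discs centred at the vortices are excluded and then shrunk
to zero. An isolated vortex carries no net momentum, so the subtracted terms do
not depend on $R$. Because of the gap the integrand decays exponentially, and the
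edge of the disc drops out.

\section{Two-vortex solutions of the Helmholtz equation}

Let $t=M^2$ with $\operatorname{Re}M>0$. Bars and daggers are taken at real $t$
and $E$ and then continued analytically. A square integrable solution of
$(-\nabla^2+t)u=0$ may have singularities $\zeta^{-1/2}$ and
$\bar\zeta^{-1/2}$. They can be prescribed freely and they determine the
solution, because $h+t$ is invertible. Let $u_q$ be the solution which near $w_p$
behaves as
\begin{equation}\label{u}
u_q=\delta_{pq}\,\zeta^{-1/2}\left(1+\tfrac12t|\zeta|^2\right)
+A_{pq}\zeta^{1/2}+B_{pq}\bar\zeta^{1/2}+\dots
\end{equation}
The dots stand for multiples of $\zeta^{3/2}$ and $\bar\zeta^{3/2}$ and for
higher orders. For an isolated vortex $u=e^{-M|\zeta|}\zeta^{-1/2}$, so $A=0$ and
$B=-M$.

We first recall the argument of Ref.~\cite{smj}. Green's identity gives $A^T=A$
and $B^\dagger=B$. Regard $u=(u_1,u_2)$ as a row. The function $Du$ is again a
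solution, and its singular terms show that
\begin{equation}\label{Du}
Du=-\bar uB,\qquad (b,c,d)=-(B,\ t,\ \bar AB),\qquad \bar BB=t .
\end{equation}
The last relation compares the two expressions for $c$. Together with
$B\to-M$ at large $R$ it implies
\begin{equation}
B=-Me^{-\varphi S},\qquad S=\begin{pmatrix}0&-i\\i&0\end{pmatrix},
\end{equation}
where $\varphi$ depends only on $r=MR$.

Derivatives with respect to the vortex positions are solutions too. Their
singular terms give $\partial_{\bar w_k}u_q=-\frac12B_{kq}\bar u_k$ and
$\partial_{w_2}u_1=-\frac12A_{21}u_2$. Comparing the regular terms,
\begin{equation}
\partial_{\bar w_k}A_{pq}=\tfrac12\left(t\delta_{kp}\delta_{kq}-B_{kp}B_{kq}\right),
\qquad \partial_{w_2}B_{11}=-\tfrac12A_{21}B_{12}.
\end{equation}
By rotational covariance $A\propto e^{-i\Theta}$. From now on $\Theta=0$. The
last equations then give
\begin{equation}\label{A}
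A=\frac1R\begin{pmatrix}\sigma&-i\rho\\-i\rho&-\sigma\end{pmatrix},\qquad
\rho=r\varphi_r,\qquad \sigma_r=-r\sinh^2\varphi,
\end{equation}
\begin{equation}\label{P3}
\varphi_{rr}+\frac{\varphi_r}{r}=\sinh\varphi\cosh\varphi,\qquad
\sigma=\tfrac12\left(\rho^2-r^2\sinh^2\varphi\right).
\end{equation}
The expression for $\sigma$ has the required derivative and vanishes at infinity.

To fix the solution, apply Green's identity to $u_2$ and the conjugate
isolated-vortex solution at $w_1$. At large $R$ we may replace $u_2$ by its
isolated form on the cut behind $w_2$. After an integration by parts,
\[
2\pi|B_{12}|\simeq4M\int_0^\infty\frac{e^{-M(2x+R)}\,dx}{\sqrt{x(x+R)}}=4MK_0(r).
\]
We choose the relative sign of the two square roots so that $\varphi>0$. The
solution of Eq.~(\ref{P3}) with $\varphi\simeq\frac2\pi K_0(r)$ is the
Painlev\'e III function of the Ising model. We quote from Ref.~\cite{mtw} its
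behaviour at small $r$,
\begin{equation}\label{small}
e^{-\varphi}=\tfrac12r\ell+O(r^5\ell^3),\qquad \ell=\ln(8/r)-\gamma_E .
\end{equation}
It follows that $\rho\simeq-1+1/\ell$ and $\sigma\simeq\frac12-1/\ell$, up to
powers of $r$. On the real axis $\rho$ increases from $-1$ to $0$ and $\sigma$
decreases from $\frac12$ to $0$.

We now need the matrix elements of angular momentum,
\[
I_f(t',t)=\int u(t')^\dagger Ju(t)\,d^2x,\qquad
I_g(t',t)=\int[Du(t')]^\dagger JDu(t)\,d^2x .
\]
Integration by parts outside the small discs gives
\begin{equation}\label{parts}
(g,Df)-(D^\dagger g,f)=\sum_p\oint\bar g f\,\zeta\,d\theta .
\end{equation}
Take $g=Du(t')$ and $f=Ju(t)$. The left side is $I_g+t'I_f$. Near $w_p$ write
$J=J_p+w_p\partial-\bar w_p\bar\partial$, where $J_p$ generates rotations about
$w_p$. Only $w_p\partial u$ survives in the contour integral. Let
$w=\operatorname{diag}(w_1,w_2)$ and let a prime denote evaluation at $t'$. By
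Eqs.~(\ref{u}) and (\ref{Du}),
\begin{equation}
I_g+t'I_f=-\pi B'(wA-A'w).
\end{equation}
The adjoint of this relation, with $t$ and $t'$ interchanged, is a second
equation. Since $wA=\frac12(\sigma+\rho S)$ and $Aw=\frac12(\sigma-\rho S)$, all
matrices are diagonal together with $S$. For its eigenvalue $s=\pm1$ put
$y=Me^{-s\varphi}$. Then
\begin{equation}\label{I}
\begin{aligned}
I_g+t'I_f&=\tfrac\pi2\,y'\left[s(\rho+\rho')+\sigma-\sigma'\right],\\
I_g+t\,I_f&=\tfrac\pi2\,y\,\left[s(\rho+\rho')-\sigma+\sigma'\right].
\end{aligned}
\end{equation}
These two equations determine $I_f$ and $I_g$. For $t'\to t$ we use
$2t\,\partial_ty=y(1-s\rho)$ and $2t\,\partial_t\sigma=2\sigma-\rho^2$ to get
\begin{equation}\label{Idiag}
I_f=\frac{\pi y}{2t}(s\rho-2\sigma),\qquad I_g=\frac{\pi y}2(s\rho+2\sigma).
\end{equation}

Finally we need two traces. By Green's identity the kernel of $(h+t)^{-1}$
behaves near $x=w_p$ as
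$[u_p(x')\zeta^{1/2}+\bar u_p(x')\bar\zeta^{1/2}]/2\pi$. Its derivative with
respect to $w_p$ is therefore $-u_p(x)u_p(x')/4\pi$. Green's identity also gives
$\int u_p^2=-2\pi\partial_tA_{pp}$. Hence
$\partial_R\Tr(h+t)^{-1}=\partial_t(\sigma/R)=\partial_R(\sigma/2t)$, that is
$\Tr(h+t)^{-1}=\sigma/2t$. The kernel is symmetric, so $L$ contributes only a
total angular derivative to the trace.

To pass from $h$ to $\tilde h$ we add the multiple of $\bar u$ which cancels the
coefficient $c$,
\[
(\tilde h+t)^{-1}=(h+t)^{-1}-\frac1{2\pi t}\,Du\,B^{-1}(Du)^\dagger .
\]
With Eq.~(\ref{Idiag}) we find
\begin{equation}\label{traces}
\Tr(L+\tfrac12)(h+t)^{-1}=\frac\sigma{4t},\qquad
\Tr(L-\tfrac12)(\tilde h+t)^{-1}=\frac{3\sigma}{4t}.
\end{equation}

\section{Mutual statistical interaction of vortices}

Let $H_0$ be the Hamiltonian (\ref{H}) with $h$ replaced by $\tilde h$ in the
lower right block. It differs from $H$ only in that $g$ obeys $c=0$ instead of
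$b=0$. Because $Dh=\tilde hD$, the diagonal blocks of its resolvent $G_0$ are
\[
\G_{ff}(-h)=-\langle\G_{ff}(h+t)^{-1}\rangle,\qquad
\G_{gg}(-\tilde h)=-\langle\G_{gg}(\tilde h+t)^{-1}\rangle .
\]
Equation (\ref{traces}) gives
\begin{equation}\label{G0}
-\Tr\,JG_0=\Big\langle\frac\sigma{4t}\tr\G\Big\rangle
+\Big\langle\frac\sigma{2t}\tr\G_{gg}\Big\rangle .
\end{equation}
Now $\tr\G=\partial_E\ln\det\G=\sum_j\partial_Et_j/(t-t_j)$. The first term is
thus the $E$-derivative of a function which vanishes at $E=\pm i\infty$, and it
drops out of Eq.~(\ref{alpha}).

To restore the physical boundary condition we use the functions
\begin{equation}
\Psi=\begin{pmatrix}\langle t^{-1}\G_{fg}\,u\rangle\\
\langle t^{-1}\G_{gg}\,Du\rangle\end{pmatrix}.
\end{equation}
Away from the vortices $(H-E)\Psi=0$, because acting with $H-E$ multiplies $\G$
by its inverse and removes the poles.

The singular coefficient of the upper component is $\langle t^{-1}\G_{fg}\rangle$.
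It vanishes, since $\G_{fg}(0)=0$ and $\G=O(1/t)$ at infinity. For the lower
component, Eq.~(\ref{Du}) and $\G_{gg}\simeq-T_-^{-1}/t$ give
\begin{equation}\label{bs}
c=T_-^{-1},\qquad b_s=\langle t^{-1}y\,\G_{gg}\rangle .
\end{equation}

For two functions with regular $f$ and with $g$ of the form (\ref{bcd}),
\begin{equation}\label{form}
(\psi_1,H\psi_2)-(H\psi_1,\psi_2)
=2\pi\sum_p\left(b_1^\dagger T_-c_2-c_1^\dagger T_-b_2\right).
\end{equation}
Apply this to $\Psi$ and $G_0\psi$, where $\psi$ is any source. It shows that
$G_0\psi$ has the singular coefficient $-(\Psi,\psi)/2\pi$. Cancelling that
coefficient with a multiple of $\Psi$ we obtain the Krein formula
\begin{equation}\label{krein}
G=G_0+\frac1{2\pi}\Psi\,b^{-1}\Psi^\dagger .
\end{equation}
For nonreal $E$ the matrix $b$ is invertible, since otherwise $H$ would have a
nonreal eigenvalue.

Equation (\ref{G}) implies $\G_{gg}^\dagger=\G_{gg}$ and
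$(t^{-1}\G_{fg})^\dagger=-\G_{gf}$. The matrix $\int\Psi^\dagger J\Psi$ is
therefore the double sum of residues
\begin{equation}\label{Y}
Y_s=\Big\langle\!\Big\langle\frac{\G_{gg}'\G_{gg}}{t'\,t}\,I_g
-\frac{\G_{gf}'\G_{fg}}{t}\,I_f\Big\rangle\!\Big\rangle .
\end{equation}
The corresponding single-vortex term is zero, because such a $\Psi$ has $J_p=0$
and no momentum. Inserting Eqs.~(\ref{G0}) and (\ref{krein}) into
Eq.~(\ref{alpha}) we arrive at the main result,
\begin{equation}\label{main}
\boxed{\;\delta(R)=\eta\int_{-\infty}^\infty\frac{d\omega}{2\pi}
\left\{\Big\langle\frac\sigma{2t}\tr\G_{gg}\Big\rangle
-\frac1{2\pi}\sum_{s=\pm1}\tr\big(b_s^{-1}Y_s\big)\right\}_{E=i\omega}\;}
\end{equation}
It holds at every $R$ at which no level lies exactly at zero energy. The film
enters only through the rational matrix $\G$, and the geometry only through
$\varphi(R\sqrt t)$. At large $|\omega|$ we have
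$\operatorname{Re}\sqrt{t_j}\sim|\omega|^{1/2}$, so the integral converges
rapidly.

The levels inside the gap are the roots of $\det b_s(E)=0$. By Eq.~(\ref{form}),
$\int\Psi^\dagger\Psi=-2\pi\partial_Eb$. A level with the null vector $\xi$ has
the angular momentum
\begin{equation}\label{j}
j=-\frac{\xi^\dagger Y_s\,\xi}{2\pi\,\xi^\dagger\partial_Eb_s\,\xi}.
\end{equation}
Equations (\ref{alpha}), (\ref{main}) and (\ref{j}) give the exchange phase of
the ground state and of the states with bound quasiparticles.

As a check take $C=0$, $T_-=1$ and a single component $g$. By
Eq.~(\ref{Idiag}) the braces in Eq.~(\ref{main}) equal $\sigma/2t$ at $t=V_--E$.
This is a total derivative, so $\delta=0$, as it must be for a real Hamiltonian.

\section{Vortex statistics in a $p+ip$ film}

In this case there are two poles $t_{1,2}$, the roots of
$(t+\mu)^2-E^2=\Delta^2t$. Put $\kappa_i=\Delta/(t_i+\mu+E)$ and let a subscript
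$i$ denote evaluation at $t_i$. Then $\Psi$ is proportional to the difference of
the columns $(u,\kappa Du)$ at the two poles, and Eq.~(\ref{main}) becomes
\begin{equation}\label{pip}
\delta(R)=\int_{-\infty}^\infty\frac{d\omega}{4\pi}\,\frac\Delta{t_1-t_2}
\left[\frac{\kappa_2\sigma_2-\kappa_1\sigma_1}2
+\frac1{2\pi}\sum_s\frac{Z_s}{\kappa_1y_1-\kappa_2y_2}\right],
\end{equation}
\[
Z_s=\sum_{i,k=1}^2(-1)^{i+k}\left[I_f(t_i,t_k)+\kappa_i\kappa_kI_g(t_i,t_k)\right].
\]
This holds at any coupling and in both phases. The exact condition for a level
is $\kappa_1y_1=\kappa_2y_2$.

Consider the Majorana level for $\mu>0$ and large $R$. At $E=0$ the masses
$M_{1,2}$ solve $M^2-\Delta M+\mu=0$. To first order in $E$ and $\varphi$,
\[
\kappa_iM_i=1-\frac E{\Delta M_i},\qquad
I_f=\frac\pi2\,\frac{s(\rho+\rho')}{M+M'},\qquad I_g=MM'I_f .
\]
To the required order the overlaps $\int u'^\dagger u$ and
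$\int(Du')^\dagger Du$ are $2\pi/(M+M')$ and $2\pi MM'/(M+M')$. It follows that
$j=\frac s2(M_2\rho_1-M_1\rho_2)/(M_2-M_1)$. For the level with $s=-1$ we find,
up to terms of second order in $\varphi$,
\begin{equation}
E_0=\frac{2\Delta\mu}\pi\,\frac{K_0(M_1R)-K_0(M_2R)}{M_2-M_1},\qquad
j_0=\frac{\mu R}\pi\,\frac{K_1(M_1R)-K_1(M_2R)}{M_2-M_1}.
\end{equation}
The first formula has the known tunnelling form \cite{clgd}. The second is the
correction to the relative phase of the fusion channels, since
\begin{equation}\label{rel}
\alpha_\psi(R)-\alpha_1(R)=-\tfrac12+j_0(R).
\end{equation}

At weak coupling $M_{1,2}\simeq\xi_0^{-1}\mp ik_F$ with $\xi_0=2/\Delta$, and
the gap is $\Delta_0=\Delta k_F$. For $k_FR\gg1$,
\begin{equation}
j_0\simeq\sqrt{\frac{k_FR}{2\pi}}\;e^{-R/\xi_0}\sin\Big(k_FR+\frac\pi4\Big)
\simeq\frac{k_FR}2\,\frac{E_0}{\Delta_0}.
\end{equation}
The error in the braiding phase is thus larger than $E_0/\Delta_0$ by a factor
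of order $k_FR$. Unlike the dynamical phase, it does not depend on the duration
of the exchange.

The opposite limit gives another check. By Eq.~(\ref{small}), at fixed $\omega$
and $R\to0$ the factor multiplying $d\omega/4\pi$ in Eq.~(\ref{pip}) tends to
$-1/[4(\mu+E)]$. Its slow tail is removed by subtracting the total derivative
$\sigma/2t$ at $t=1-E$. Passing to the limit under the integral then gives
$\delta(0)=-(1+\sgn\mu)/16$. We have not justified this interchange and do not
use it below. The value cancels $\alpha_1(\infty)=\frac18$ for $\mu>0$ and
vanishes for $\mu<0$, as expected when two sign changes merge and disappear.

\section{Vortex statistics near the topological transition}

Near a gap closing the low-energy quasiparticles are described by the Dirac
Hamiltonian \cite{rg}
\begin{equation}
H=\begin{pmatrix}m&2\partial\\-2\bar\partial&-m\end{pmatrix},
\end{equation}
in units where the velocity is $1$. We solve this model directly. Now
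$f\simeq a\zeta^{-1/2}$ and $g\simeq b\bar\zeta^{-1/2}$. By Eq.~(\ref{parts})
the boundary form is $2\pi\sum_p(\bar b_1a_2-\bar a_1b_2)$, so a core is
described by a condition $a=\lambda b$ with real $\lambda$ \cite{gerbert}.

Put $t=M^2=m^2-E^2$. For $\lambda=0$ the diagonal blocks of the resolvent are
$(m+E)(h+t)^{-1}$ and $(E-m)(\tilde h+t)^{-1}$. Equation (\ref{traces}) gives
$\Tr\,JG_0=(E-m/2)\sigma/t$.

The solution $\Psi=(u,\,Du/(m+E))$ has $a=1$ and $b=Q_s\equiv y/(m+E)$. The
argument leading to Eq.~(\ref{krein}) now gives
\[
G=G_0-\frac1{2\pi}\Psi\,\frac\lambda{1-\lambda Q}\,\Psi^\dagger,\qquad
Y_s=I_f+\frac{I_g}{(m+E)^2}=\frac{\pi Q_s}t\,(sm\rho-2E\sigma).
\]
Dropping a term odd in $\omega$, we obtain for any core parameter
\begin{equation}\label{dirac}
\delta(R)=\eta\int_{-\infty}^\infty\frac{d\omega}{4\pi M^2}
\Big[m\sigma+\sum_s\frac{\lambda Q_s}{1-\lambda Q_s}\,(sm\rho-2i\omega\sigma)\Big].
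\end{equation}

For a single Majorana cone $\eta=\frac12$, and the particle-hole symmetry
$(f,g)\to(\bar g,\bar f)$ requires $\lambda=\pm1$. No free parameter is left. The
two signs are mirror images and we take $\lambda=1$, which corresponds to the film of
Section 6 at small $\mu$, with $m=\mu/\Delta$. Using
$Q_s=e^{-s\varphi}(m-i\omega)/M$ we perform the sum over $s$:
\begin{equation}\label{scaling}
\boxed{\;\alpha_1(R)=\alpha_1(\infty)+\int_0^\infty\frac{d\omega}{4\pi M^2}
\left[m\sigma+\frac{mM\rho\sinh\varphi-2\omega^2\sigma}{M\cosh\varphi-m}\right]\;}
\end{equation}
Here $M=\sqrt{m^2+\omega^2}$, and $\varphi,\rho,\sigma$ are evaluated at $MR$.
The integral depends only on $mR$.

The level condition $Q_s=1$ has a solution only for $m>0$, which is the
topological side. It reads $E=-sm\tanh\varphi$. With Eq.~(\ref{j}) the splitting
and the angular momentum of the level are
\begin{equation}\label{level}
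E_0=m\tanh\varphi(r),\qquad
j_0=\frac{|\rho|-2\sigma\tanh\varphi}{2(1-|\rho|\tanh\varphi)},\qquad
r\cosh\varphi(r)=mR .
\end{equation}
Since $|\rho|<1$, the function $r\cosh\varphi$ increases from $0$ to $\infty$.
There is thus exactly one positive level at every distance. Equations
(\ref{rel}) and (\ref{level}) give $\alpha_\psi(R)$.

For $mR\gg1$ the integral (\ref{scaling}) is dominated by $\omega\sim m\varphi$
and equals $\rho(mR)/4$ to leading order. Hence
\begin{equation}
\alpha_1\simeq\frac18-\frac{mR}{2\pi}K_1(mR),\qquad
\alpha_\psi\simeq-\frac38+\frac{mR}{2\pi}K_1(mR).
\end{equation}

Now let $|m|R\to0$. In the terms of Eq.~(\ref{scaling}) proportional to $m$ we
scale $\omega$ with $|m|$. Then $\sigma\to\frac12$, $\rho\to-1$ and
$\varphi\to\infty$, so these terms give $\frac18(\frac12-1)\sgn m$. In the
remaining term we use $r=MR$ as the variable. Both limits may be taken under the
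integral, because $\sigma$ and $\rho$ are bounded and
$\cosh\varphi-m/M\ge\text{const}\cdot\cosh\varphi$ uniformly for $|m|R\le1$. The
result is
\begin{equation}\label{limit}
\alpha_1\to\alpha_1(\infty)-\frac{\sgn m}{16}
-\frac1{2\pi}\int_0^\infty\frac{\sigma\,dr}{r\cosh\varphi}.
\end{equation}

The limits from the two sides agree precisely when $\alpha_1(\infty)$ jumps by
$\frac18$ at the transition. Moreover Eqs.~(\ref{small}) and (\ref{level}) give
$j_0\to\frac12$, so the two fusion channels merge as the level joins the
continuum. The integral in Eq.~(\ref{scaling}) and the function $j_0$ were
derived without using Eq.~(\ref{ising}), yet they reproduce both the $\frac18$
and the $\frac12$ contained in it.

If the phase at $m<0$ is trivial, the common limit is
\begin{equation}\label{crit}
\alpha_c=\frac1{16}-\frac1{2\pi}\int_0^\infty\frac{\sigma(r)\,dr}{r\cosh\varphi(r)} .
\end{equation}
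This is the statistical parameter of a vortex pair in the whole range
$R\ll1/|m|$ of the Dirac description. It depends neither on the distance nor on
the material. From $dr/r=d\varphi/\rho$ and $0<\sigma<|\rho|/2$ we get
$|\alpha_c|<\frac1{16}$. We have not found a closed form for the integral.

\section{Summary}

The exchange phase of two thin vortices is given at every distance by
Eqs.~(\ref{alpha}) and (\ref{main}), for all gapped films of the form (\ref{H}).
Only the dilute value $\alpha(\infty)$ is taken from earlier work. Thin vortices
in a plain $s$-wave film have no statistical interaction at any distance, so the
vortex Hall plateaux proposed in Ref.~\cite{dz} would follow the bosonic
sequence. With chiral pairing the statistical parameter does take nonquantised
values. Near the transition it runs from the critical value (\ref{crit}) to the
Ising values (\ref{ising}), according to Eqs.~(\ref{scaling}) and (\ref{level}).

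The calculation is exact within mean-field theory with a prescribed gap function.
It does not include a finite core or the screening currents of Ref.~\cite{ags}.
In conventional type II films these are not small, and there Eq.~(\ref{main})
should be regarded as a solvable model. Near the transition the length $1/|m|$
eventually exceeds the size of a vortex. We expect, but have not proved, that
Eq.~(\ref{scaling}) then holds for any screened vortex. General paths of three or
more vortices remain to be treated.

\end{document}
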